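\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\frkh}{\mathfrak h}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ve}{\mathrm{ve}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\cL}{\mathcal L}
\newcommand{\sint}{{\textstyle\int}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\uv}{\underline v}

\begin{document}
\title{Recovering Lie $n$-groupoids and their morphisms by integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite-dimensional Lie $n$-groupoid $X$ differentiates to a Lie $n$-algebroid $A$, which has a Sullivan-type integration $\int A$. We construct a natural \'etale morphism $\int A\to X$ whose fibres are the homotopy types of the source fibres of $X$. Consequently it identifies $\tau_n(\int A)$ with $X$ exactly when the source fibres are $n$-connected. This extends the theorem of Sheng and Zhu on strict Lie 2-groups to every $n$, to non-strict structures and to an arbitrary base. We apply it to the integration of morphisms.
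\end{abstract}

\section{Introduction}

Both basic operations of higher Lie theory are now available. An $L_\infty$-algebra $A$ integrates to a Kan simplicial manifold $\int A$, whose $p$-simplices are the morphisms $T[1]\Delta^p\to A$ \cite{Getzler,Hen}, and so does an $L_\infty$-algebroid \cite{SS}. In the other direction, a Lie $n$-groupoid $X$ differentiates to a Lie $n$-algebroid $\Lie(X)$ \cite{CdH,LRWZ,Rogers,Severa}. Thus $A=\Lie(X)$ has two integrations, $X$ itself and the truncation $\tau_n(\int A)$, and one wants to know when they agree.

For $n=1$ they agree when the source fibres of $X$ are 1-connected \cite{CF}. Sheng and Zhu \cite{SZ} proved that they are Morita equivalent when $X$ is the strict Lie 2-group of a crossed module of 1-connected Lie groups. Their proof uses differential equations specific to crossed modules, together with the vanishing of $\pi_2$ of a Lie group. Higher connectivity of source fibres is related to the integration of ordinary Lie algebroids in \cite{Lackman,Zhu}.

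In this article we answer the question for all finite-dimensional Lie $n$-groupoids. We construct a natural morphism $\Psi:\int\Lie(X)\to X$, prove that it is \'etale, and compute its fibres. It induces an equivalence $\tau_n(\int\Lie(X))\simeq X$ if and only if the source fibres are $n$-connected (Theorem \ref{thm:main}). For a Lie $n$-group, the truncation is always a Banach Lie $n$-group, and it is Morita equivalent to $X$ if and only if the realization of $X$ is $(n+1)$-connected (Theorem \ref{thm:group}). This contains the theorem of \cite{SZ}. It also shows that the literal analogue of that theorem for strict Lie $n$-groups, $n\geq3$, holds only when the Levi factor is a sum of copies of $\mathfrak{sl}_2(\R)$.

The closest recent results are the following. Rogers and Wolfson \cite{RW} construct a finite-dimensional model of $\int A$ when the base is a point. They announce a sequel showing that differentiation is left inverse to integration, and deducing Lie's second theorem for Lie $\infty$-groups. Our theorem concerns the other composite and allows any base. Cabrera and del Hoyo \cite{CdH} compare the cohomologies of $X$ and $\Lie(X)$ under a connectivity hypothesis, whereas we compare the two integrations themselves. Nuiten \cite{Nuiten} has theorems of van Est and Lie II type for derived stacks, with Lie algebroids defined through formal moduli problems. To our knowledge, none of these works compares a general $X$ with $\int\Lie(X)$.

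Our method passes through the simplicial maps from the pair groupoid of $\Delta^p$ to $X$. Such a map can be differentiated along the diagonal, an idea taken from \v Severa \cite{Severa}, or evaluated on the vertices. We prove that both operations are \'etale, and the global statements follow because $\Delta^p$ is contractible.

As an application, morphisms of Lie $n$-algebroids integrate to finite-dimensional generalized morphisms under a sharp connectivity hypothesis. For crossed modules, morphisms were integrated in \cite{Noohi,SZ}.

\section{Comparison of Integrations}

Throughout, $1\le n<\infty$. Manifolds are Hausdorff Banach manifolds, and finite-dimensional ones are second countable. We write $\Delta[p]$ for the simplicial $p$-simplex and $\Delta^p$ for the geometric one. The latter has vertices $v_0,\dots,v_p$, and $F_i$ is the facet opposite to $v_i$.

\subsection{Background on Lie $n$-groupoids and stacks}

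\begin{defi}
A simplicial manifold $X$ is {\bf Kan} if its horn maps $X_k\to\Hom(\Lambda^k_j,X)$ are surjective submersions. It is a {\bf Lie $n$-groupoid} if they are also diffeomorphisms for $k>n$, and a {\bf Lie $n$-group} if moreover $X_0$ is a point. A morphism $X'\to X$ is a {\bf hypercover} if its {\bf matching maps}
\[
X'_k\longrightarrow X_k\times_{\Hom(\partial\Delta[k],X)}\Hom(\partial\Delta[k],X'),\qquad k\geq0,
\]
are surjective submersions. A {\bf generalized morphism} is a span $X\leftarrow X'\to Y$ of Lie $n$-groupoids whose left leg is a hypercover. It is a {\bf Morita equivalence} if both legs are hypercovers.
\end{defi}

Matching maps involve only faces, so they make sense for semi-simplicial objects. The target of the $k$-th one is obtained from $X_k$ by pulling back lower matching maps, once for each proper face of $\Delta[k]$. It is therefore a manifold as soon as the lower matching maps are submersions. We also recall that an $n$-groupoid is $(n+1)$-coskeletal.

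\begin{lem}\label{lem:anodyne}
Let $Y$ be a Lie $n$-groupoid and $K\subset K'$ a weak equivalence of degreewise finite simplicial sets. Then the pullback of $\Hom(K',Y)\to\Hom(K,Y)$ to any manifold is a surjective submersion of manifolds.
\end{lem}
\begin{proof}
We adapt \cite[Sect.~2]{Hen}. Under $K$, the simplicial set $K'$ is a retract of some $K_\infty$ obtained from $K$ by filling horns. The image of $K\cup\mathrm{sk}_{n+1}K'$ lies in some $K_1\subset K_\infty$ obtained by filling finitely many horns. As $Y$ is $(n+1)$-coskeletal, $\Hom(K',Y)$ is a retract of $\Hom(K_1,Y)$ over $\Hom(K,Y)$. The map $\Hom(K_1,Y)\to\Hom(K,Y)$ is a finite composite of pullbacks of horn maps. Manifolds and surjective submersions are stable under retracts \cite[Sect.~4]{Hen}.
\end{proof}

We regard simplicial manifolds as simplicial sheaves on the site of manifolds, with the set-theoretic conventions of \cite{RZ}. For a simplicial sheaf $Y$ and a Banach space $V$, the {\bf stalk} $Y\st V$ is the simplicial set of germs at $0\in V$ of sections of $Y$. In particular $Y\st0$ is the simplicial set of points. A {\bf weak equivalence} is a map which is one on every stalk. Inverting these gives the $\infty$-topos of {\bf stacks}, and fibres and colimits of stacks are always meant in the homotopical sense. For Kan $Y$, the $n$-truncation of the stack $Y$ is the simplicial sheaf $\tau_nY$ of simplices modulo homotopy relative to the $(n-1)$-skeleton \cite[Sect.~3]{Hen}.

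Evaluation at $0$ gives a map $Y\st V\to Y\st0$, which has a section given by constant germs. Its strict fibre over a vertex $x$ is denoted by $Y\st V^x$. If $Y$ is a Kan simplicial manifold, this map is a Kan fibration, because the horn maps are submersions.

\begin{defi}
A morphism of stacks $Y\to Y'$ is {\bf \'etale} if
\[
Y\st V\longrightarrow Y\st0\times^h_{Y'\st0}Y'\st V
\]
is a weak equivalence for every $V$.
\end{defi}

For manifolds, these are the local diffeomorphisms. The fibre $\Phi$ of an \'etale morphism over a point satisfies $\Phi\st V\simeq\Phi\st0$ for all $V$, so it is the constant stack on the space $\Phi\st0$.

The singular complex of a manifold extends to a colimit-preserving functor $\Pi$ from stacks to spaces. Indeed, stacks are the localization of simplicial presheaves at the hypercovers of manifolds \cite{DHI}, and these realize to weak equivalences \cite{DI}. The functor $\Pi$ preserves finite products, since it does so on manifolds and products distribute over colimits. It sends the constant stack on $K$ to $K$, and a simplicial manifold $Y$ to its fat realization $\|Y\|$. The next lemma is standard (see \cite{Schreiber}).

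\begin{lem}\label{lem:fibre}
Let $B$ be a stack with connected stalks, and let $\Phi$ be the fibre of $Y\to B$ over a point. Then $\Pi\Phi\to\Pi Y\to\Pi B$ is a fibre sequence.
\end{lem}
\begin{proof}
The \v Cech nerve of $*\to B$ is $G^\bullet$, where $G=\Omega B$, and its colimit is $B$. Its pullback $\Phi_\bullet$ to $Y$ has colimit $Y$, and each vertex of $[k]$ gives an equivalence $\Phi_k\simeq G^k\times\Phi$. These properties are preserved by $\Pi$. Hence $\Pi\Phi_\bullet\to\Pi G^\bullet$ is a homotopy cartesian transformation, and \cite[Prop.~1.6]{Segal} applies.
\end{proof}

The {\bf source fibre} $S_xY$ of a simplicial sheaf $Y$ at a vertex $x$ is the fibre of the morphism of stacks $Y_0\to Y$ over $x$. For a Lie $n$-groupoid $X$, the path fibration gives the model
\[
(S_xX)_k=\{y\in X_{k+1}\mid \text{the vertex $0$ of $y$ is $x$, and $d_0y$ is totally degenerate}\}.
\]
This is a manifold, by Lemma \ref{lem:anodyne} applied to the vertex $0$ in the quotient of $\Delta[k+1]$ by its $0$-th face. For $n=1$ it is the usual source fibre. We call $S_xX$ {\bf $n$-connected} if the space $\|S_xX\|$ is.

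\subsection{Background on differentiation and integration}

A {\bf Lie $n$-algebroid} is a finite-dimensional differential graded manifold with coordinates in degrees $0,\dots,n$. Over a point it is a Lie $n$-algebra, that is, an $n$-term $L_\infty$-algebra. For a point $x$ of the base, $\mathfrak m_x$ denotes the ideal of functions vanishing at $x$. The Moore complex of a (semi-)simplicial vector space has terms $\bigcap_{i>0}\ker d_i$ and differential $d_0$.

\begin{thm}[\cite{CdH}]\label{thm:diff}
Let $X$ be a finite-dimensional Lie $n$-groupoid. The differential graded algebra $C_N(X)$ of smooth normalized cochains has a quotient, natural in $X$, which is the algebra of functions on a Lie $n$-algebroid $\Lie(X)$ over $X_0$. The map $f\mapsto d_xf$ identifies $\mathfrak m_x/\mathfrak m_x^2$ with the dual of the Moore complex of $T_xX$. For the nerve of a Lie groupoid, the quotient map is the classical van Est map.
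\end{thm}

For a manifold $P$, let $EP$ be the nerve of its pair groupoid, so that $(EP)_k=P^{k+1}$. Here the van Est map $\ve:C_N(EP)\to\Omega(P)$ is
\begin{equation}\label{eq:ve}
\ve(c)_m(w_1,\dots,w_k)=\sum_{\pi\in\mathfrak S_k}\mathrm{sgn}(\pi)\,\big(\partial^{(1)}_{w_{\pi(1)}}\cdots\partial^{(k)}_{w_{\pi(k)}}c\big)(m,\dots,m),
\end{equation}
where $\partial^{(a)}$ differentiates $c(m_0,\dots,m_k)$ in $m_a$. We use the same formula when $P$ is a simplex.

Fix $1\leq r<\infty$. From now on $\Omega(\Delta^p)$ is the Banach space of forms $\alpha$ such that $\alpha$ and $d\alpha$ are of class $C^r$.

\begin{thm}[{\cite{Hen} over a point; \cite[Sects.~4--6]{SS}}]\label{thm:int}
Let $A$ be a Lie $n$-algebroid. The differential graded morphisms $T[1]\Delta^p\to A$ of class $C^r$ form a Banach submanifold $(\int A)_p$ of the manifold of all graded morphisms of class $C^r$. The simplicial manifold $\int A$ is Kan.
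\end{thm}

We need the tangent space at the constant simplex $x$. In coordinates, $(\int A)_p$ is the set of solutions of an equation $d\alpha=C(\alpha)$. Let $h$ be the Poincar\'e homotopy operator. By \cite[Sect.~4]{SS}, the map $\alpha\mapsto\alpha-hC(\alpha)$ is an open embedding, and $\alpha$ is a solution exactly when its image is closed. So the tangent space consists of the $a$ for which $a-hC'(a)$ is closed, where $C'$ is the linear part of $C$ at $x$. The same result, applied to $C'$, turns this condition into $da=C'(a)$. Hence
\begin{equation}\label{eq:tangent}
T_x(\sint A)_p=\{\text{cochain maps }\mathfrak m_x/\mathfrak m_x^2\to\Omega(\Delta^p)\}.
\end{equation}

\subsection{Comparison of two $n$-groupoids}

Let $X$ be a finite-dimensional Lie $n$-groupoid. Put $M=X_0$, $A=\Lie(X)$ and $I=\int A$. Define a simplicial sheaf $Z$ by
\[
Z_p(U)=\{\text{smooth simplicial maps }\phi:U\times E\Delta^p\to X\}.
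\]
It comes with two simplicial maps
\begin{equation}\label{eq:span}
I\xleftarrow{\ D\ }Z\xrightarrow{\ \ev\ }X,\qquad (D\phi)[f]=\ve(\phi^*f),\qquad \ev(\phi)=\phi(v_0,\dots,v_p),
\end{equation}
where $f\in C_N(X)$. By Theorem \ref{thm:diff}, $D\phi$ is a well defined differential graded morphism over the interior of $\Delta^p$, hence over $\Delta^p$ by continuity. It is jointly smooth on $U\times\Delta^p$ by \eqref{eq:ve}. As $\Delta^p$ is compact, it defines a smooth map $U\to I_p$. Both maps in \eqref{eq:span} are natural in $X$ and are the identity of $M$ in degree $0$.

We begin with an extension lemma. Let $P$ be a simplex of positive dimension with a chosen vertex $o$, and let $k\geq1$. For $m=(m_1,\dots,m_k)\in P^k$, put $m_0=o$, and write $m_{\hat a}$ for $m$ with $m_a$ omitted. Let $\mathcal S$ be the family consisting of the sets $F^k$, for $F$ a facet of $P$, and the sets
\[
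\Sigma_a=\{m\in P^k\mid m_a=m_{a-1}\},\qquad 1\leq a\leq k.
\]

\begin{lem}\label{lem:extend}
Let $q:Y\to B$ be a submersion of finite-dimensional manifolds, $U$ a neighbourhood of $0$ in a Banach space, and $\beta:U\times P^k\to B$ a smooth map. Suppose that smooth lifts of $\beta$ are given on $\{0\}\times P^k$ and on each $U\times\Sigma$, $\Sigma\in\mathcal S$, and that they agree on overlaps. After shrinking $U$, they extend to a smooth lift of $\beta$.
\end{lem}
\begin{proof}
First let $Y=\R^d$ and let $B$ be a point. Subtracting the function given on $\{0\}\times P^k$, we may assume that all data vanish at $0\in U$. Order $\mathcal S$ with the sets $F^k$ first, followed by $\Sigma_1,\dots,\Sigma_k$. By successive subtraction, it suffices to treat a function $g$ on $U\times\Sigma$ which vanishes where $\Sigma$ meets the earlier members, and to extend it so that it vanishes on all of them. The following formulas do this, and they preserve vanishing at $0\in U$.

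For $\Sigma=F^k$, let $\ell$ be the barycentric coordinate of the vertex opposite to $F$. Let $\pi$ be the radial projection onto $F$ from that vertex; it preserves the other facets. Choose a smooth function $\rho$ with $\rho(0)=1$ which vanishes near $1$, and take
\[
g(u,\pi m_1,\dots,\pi m_k)\prod_{a=1}^k\rho(\ell(m_a)).
\]
For $\Sigma_1$, take $\ell_o(m_1)\,g(u,o,m_2,\dots,m_k)$, where $\ell_o$ is the barycentric coordinate of $o$. For $\Sigma_a$ with $a\geq2$, compose $g$ with the retraction that replaces $m_a$ by $m_{a-1}$. This retraction preserves every earlier member.

In general, embed $Y$ in $\R^d$. Consider the map $(y,w)\mapsto(y+w,q(y))$, where $w\in\R^d$ is normal at $y$ to the fibre of $q$. It is a diffeomorphism from a neighbourhood of $\{w=0\}$ onto a neighbourhood $\mathcal N$ of the graph of $q$ in $\R^d\times B$. We obtain $\varrho:\mathcal N\to Y$ with $q\varrho(z,b)=b$ and $\varrho(y,q(y))=y$. Let $\tilde\psi$ be an $\R^d$-valued extension of the given lifts. Since $P^k$ is compact, $(\tilde\psi,\beta)$ takes values in $\mathcal N$ after shrinking $U$. Then $\varrho(\tilde\psi,\beta)$ is the required lift.
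\end{proof}

\begin{pro}\label{pro:ev}
For every Banach space $V$, the map
\[
Z\st V\longrightarrow Z\st0\times_{X\st0}X\st V
\]
is a trivial Kan fibration. In particular $Z\st V\to Z\st0$ is a Kan fibration, and $\ev$ is \'etale.
\end{pro}
\begin{proof}
Embed $\Delta[p]$ in $E\Delta^p$ as the simplex $(v_0,\dots,v_p)$. A lifting problem in degree $p$ consists of a smooth simplicial map $\phi^0:E\Delta^p\to X$ and a deformation $\phi$ of its restriction to $\Delta[p]\cup\bigcup_iEF_i$, parametrized by a neighbourhood $U$ of $0\in V$. We must extend $\phi$ to a deformation of $\phi^0$, and we may shrink $U$. The parameter is omitted from the notation.

Let $P_j$ be the face spanned by $v_j,\dots,v_p$. Let $J_j=\Delta[j-1]*EP_j\subset E\Delta^p$ be the join. Its simplices are the nondecreasing strings in $v_0,\dots,v_{j-1}$ followed by arbitrary strings of points of $P_j$. Then
\[
\Delta[p]=J_p\subset J_{p-1}\subset\dots\subset J_0=E\Delta^p.
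\]
Suppose that $\phi$ has been extended to $J_{j+1}\cup\bigcup_iEF_i$, where $j<p$. We extend it over $J_j$.

Write $\uv=(v_0,\dots,v_{j-1})$, and take $P=P_j$ and $o=v_j$. Starting with $\psi_0=\phi(\uv,v_j)$, we construct smooth maps $\psi_k:U\times P^k\to X_{j+k}$ such that
\begin{align}
d_i\psi_k(m)&=\phi(d_i(\uv,v_j,m)) &&\text{for } i<j,\label{eq:a}\\
d_{j+a}\psi_k(m)&=\psi_{k-1}(m_{\hat a}) &&\text{for } 1\leq a\leq k,\label{eq:b}\\
\psi_k(m)&=s_{j+a-1}\psi_{k-1}(m_{\hat a}) &&\text{for } m\in\Sigma_a,\label{eq:c}\\
\psi_k(m)&=\phi(\uv,v_j,m) &&\text{for } m\in F^k,\ F\text{ a facet of }P,\label{eq:d}\\
\psi_k(m)&=\phi^0(\uv,v_j,m) &&\text{at } 0\in U.\label{eq:e}
\end{align}
The right side of \eqref{eq:a} is defined because its argument lies in $EF_i$. In \eqref{eq:d}, the argument lies in $J_{j+1}$ if $F=P_{j+1}$, and otherwise in some $EF_i$ with $i>j$.

Assume that these equations hold below $k$. By the simplicial identities, \eqref{eq:a} and \eqref{eq:b} define a smooth map $\beta:U\times P^k\to\Hom(\Lambda^{j+k}_j,X)$, and \eqref{eq:c}--\eqref{eq:e} are partial lifts of $\beta$. These lifts agree on overlaps. On $\Sigma_a\cap\Sigma_b$ with $a<b$, this follows from \eqref{eq:c} for $k-1$ and the identity $s_{j+a-1}s_{j+b-2}=s_{j+b-1}s_{j+a-1}$. On the other overlaps, it follows from \eqref{eq:d} and \eqref{eq:e} for $k-1$, since $\phi$ and $\phi^0$ are simplicial and agree at $0$. Lemma \ref{lem:extend}, applied to the horn map, now provides $\psi_k$. For $j+k>n$ the horn map is a diffeomorphism, so $U$ is shrunk only finitely often.

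For $k\geq1$ and $m\in P^k$, set $\phi(\uv,m)=d_j\psi_k(m)$. By \eqref{eq:b}, and by \eqref{eq:c} for $a\geq2$, this assignment commutes with deleting and repeating entries of $m$. It therefore defines a simplicial map on the join $J_j$. This map agrees with the old one on $J_j\cap EF_i$, by \eqref{eq:a} if $i<j$ and by \eqref{eq:d} if $i\geq j$. It also agrees with the old one on $J_{j+1}$, because for $m\in P_{j+1}^k$ we have
\[
d_j\psi_{k+1}(v_j,m)=d_js_j\psi_k(m)=\psi_k(m)=\phi(\uv,v_j,m).
\]
By \eqref{eq:e} it deforms $\phi^0$. This completes the induction. The last assertions follow because $X\st V\to X\st0$ is a Kan fibration.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $X$ be a finite-dimensional Lie $n$-groupoid and $A=\Lie(X)$.
\begin{itemize}
\item[\rm(1)] The map $D:Z\to\int A$ is a weak equivalence. Thus \eqref{eq:span} defines a morphism of stacks $\Psi=\ev\circ D^{-1}:\int A\to X$, natural in $X$.
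\item[\rm(2)] The morphism $\Psi$ is \'etale. Its fibre over $x\in X_0$ is the constant stack on the space $\|S_xX\|$.
\item[\rm(3)] The induced morphism $\tau_n(\int A)\to X$ is an equivalence if and only if every source fibre of $X$ is $n$-connected.
\end{itemize}
\end{thm}

\begin{rmk}
For a general base, $\tau_n(\int A)$ is taken as a simplicial sheaf, and we do not claim that it is a manifold. Whenever it is a Lie $n$-groupoid, Proposition \ref{pro:span} turns the equivalence in (3) into a span of hypercovers. Theorem \ref{thm:group} shows that this is always so over a point.
\end{rmk}

The proof takes three further lemmas. Fix $x\in M$. By Proposition \ref{pro:ev}, $Z\st V^x\to X\st V^x$ is a trivial fibration for every $V$. Identify the germ $(X_k,x)$ with the germ of a vector space $V$ at $0$, so that its identity map is a $k$-simplex of $X\st V^x$. Lifting these simplices by induction on $k$, we obtain germs
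\[
\sigma_k:(X_k,x)\to(Z_k,x),\qquad \ev\circ\sigma_k=\mathrm{id},\qquad d_i\sigma_k=\sigma_{k-1}d_i.
\]
Then $\theta=D\sigma:(X,x)\to(I,x)$ is a semi-simplicial map of germs of manifolds. We write $\cL(V,-)$ for bounded linear maps out of $V$.

\begin{lem}\label{lem:linear}
For every Banach space $V$, the map $\cL(V,T_xX)\to\cL(V,T_xI)$ induced by $\theta$ is a quasi-isomorphism on Moore complexes.
\end{lem}
\begin{proof}
Let $N$ be the Moore complex of $T_xX$. The homology of the source is $\cL(V,H_k(N))$. By \eqref{eq:tangent}, $T_xI_p$ is the space of cochain maps $N^*\to\Omega(\Delta^p)$. We first show that integration over $\Delta^k$ of the images of the $k$-cocycles of $N^*$ gives an isomorphism
\begin{equation}\label{eq:pi}
\pi_k\,\cL(V,T_xI)\cong\cL(V,H_k(N)).
\end{equation}
The complex $N^*$ is a finite sum of complexes $\R$ and $\R\xrightarrow{1}\R$. Correspondingly, $T_xI$ is a sum of the simplicial spaces $\Omega^j_{cl}(\Delta^\bullet)$ of closed forms and $\Omega^j(\Delta^\bullet)$ of all forms. Now $\cL(V,\Omega^j(\Delta^\bullet))$ is a module over the simplicial ring $C^\infty(\Delta^\bullet)$, whose $\pi_0$ is zero, so it is acyclic. The sequence
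\[
0\to\Omega^j_{cl}(\Delta^p)\to\Omega^j(\Delta^p)\to\Omega^{j+1}_{cl}(\Delta^p)\to0
\]
is split by the bounded operator $h$, and $\Omega^0_{cl}=\R$. By induction and Stokes' theorem, the only homotopy group of $\cL(V,\Omega^j_{cl}(\Delta^\bullet))$ is $\cL(V,\R)$ in degree $j$, with the identification given by integration. This proves \eqref{eq:pi}.

It remains to show that $\int_{\Delta^k}T\theta(\xi)(\lambda)=\lambda(\xi)$ for every cycle $\xi\in N_k$ and every cocycle $\lambda\in N_k^*$. Differentiating $\sigma_k$ in the direction $\xi$ gives a simplicial map $\dot\phi:E\Delta^k\to T_xX$. It sends $(v_0,\dots,v_k)$ to $\xi$, and it vanishes on each $EF_i$ because all faces of $\xi$ vanish. Regard $\lambda$ as a normalized linear cocycle on $T_xX$ and put $c=\lambda\circ\dot\phi$. By \eqref{eq:span}, $T\theta(\xi)(\lambda)=\ve(c)$. So we need
\begin{equation}\label{eq:stokes}
\int_{\Delta^k}\ve(c)=c(v_0,\dots,v_k)
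\end{equation}
for every normalized $k$-cocycle $c$ on $E\Delta^k$ which vanishes on all $EF_i$.

This is clear for $k=0$. For $k>0$ we have $c=\delta b$ with $b=c(v_0,-)$. The cochain $b$ vanishes on $EF_i$ for $i>0$, and it is a cocycle on $EF_0$. Stokes' theorem and induction give
\[
\int_{\Delta^k}\ve(c)=\int_{F_0}\ve(b)=b(v_1,\dots,v_k),
\]
which is \eqref{eq:stokes}.
\end{proof}

\begin{lem}\label{lem:D}
The map $D$ is \'etale.
\end{lem}
\begin{proof}
Both $Z\st V\to Z\st0$ and $I\st V\to I\st0$ are Kan fibrations. So we must show that $Z\st V^x\to I\st V^x$ is a weak equivalence for each $x\in M$. Since $\sigma$ is a section of a trivial fibration, it suffices to show that $\theta:X\st V^x\to I\st V^x$ is an equivalence on fat realizations.

The path object $I^{\Delta[1]}$ is a simplicial manifold, and its end point maps $e_0,e_1$ are hypercovers \cite{RZ}. In degree $k$ it is an iterated fibre product of copies of $I_{k+1}$ along face maps, so its tangent space at $x$ is $(T_xI)^{\Delta[1]}$. Form the semi-simplicial germ of manifolds
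\[
R=X\times_{\theta,I,e_0}I^{\Delta[1]}.
\]
The matching maps of the projection $R\to X$ are submersions. Constant paths give a section $s$ of this projection, with $e_1s=\theta$. We claim that the matching maps of $e_1:R\to I$ are submersions too.

Apply $\cL(V,T_x-)$, and call the resulting semi-simplicial vector spaces $\mathsf R,\mathsf X,\mathsf I$. The map $\mathsf R\to\mathsf X\times\mathsf I$ is a pullback of a Kan fibration, and $\mathsf X$ is Kan, so $e_1:\mathsf R\to\mathsf I$ lifts horns. On Moore complexes, $e_1$ is therefore surjective in positive degrees. On the same complexes, $\mathsf R\to\mathsf X$ is a pullback of a surjective quasi-isomorphism. Hence $s$ is a quasi-isomorphism, and so is $e_1$ by Lemma \ref{lem:linear}. It follows that $e_1$ is also surjective in degree $0$, and that its kernel $K$ on Moore complexes is acyclic.

Let $k\geq1$, and let $(u_0,\dots,u_k)$ be a boundary in $\mathsf R$ lying over the boundary of $b\in\mathsf I_k$. Choose $u$ over $b$ with $d_iu=u_i$ for $i>0$. Then $u_0-d_0u$ is a cycle of $K$, so it equals $d_0u'$ with $u'\in K_k$. The simplex $u+u'$ lies over $b$ and has the given boundary. Thus the linearized matching maps are surjective after applying $\cL(V,-)$, for every $V$. Taking $V$ to be their target shows that they have bounded right inverses. By induction on $k$, the target of the $k$-th matching map of $R\to I$ is a germ of a manifold, whose tangent space is the linear matching space. The inverse function theorem now proves the claim.

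Consequently $R\st V^x\to X\st V^x$ and $R\st V^x\to I\st V^x$ have surjective matching maps. A semi-simplicial map $q$ with this property, whose target is a simplicial set, is a homotopy equivalence on fat realizations. Indeed, one constructs a section $t$ cell by cell. One then lifts the constant homotopy of $q$ to a homotopy from $tq$ to the identity, cell by cell on the semi-simplicial cylinder of \cite{RS}. Hence $s$ and $e_1$ are equivalences, and so is $\theta=e_1s$.
\end{proof}

\begin{lem}\label{lem:contract}
For $Y=Z$ and for $Y=I$, the space $\Pi(S_xY)$ is contractible for every $x\in M$.
\end{lem}
\begin{proof}
Let $Y'\subset Y$ be the preimage of the class of $x$ in the sheaf $\pi_0Y$, and put $O=Y'_0\subset M$. Then $Y'$ has connected stalks, and $S_xY$ is the fibre of $O\to Y'$. By Lemma \ref{lem:fibre}, it suffices to show that $\Pi O\to\Pi Y'$ is an equivalence.

The stack $Y'$ is the colimit of the sheaves $Y'_p=O\times_MY_p$, where $Y_p\to M$ is the vertex $0$. So it suffices that $\Pi$ inverts each total degeneracy $O\to Y'_p$, or equivalently its left inverse $O\times_MY_p\to O$. The sheaf $O$ is a colimit of manifolds over $M$, and colimits of stacks are stable under pullback. We are reduced to the maps $U\times_MY_p\to U$, where $U\to M$ is a map of manifolds.

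Choose a smooth function $\rho:\R\to[0,1]$ with $\rho(0)=0$ and $\rho(1)=1$. Define $c_t:\Delta^p\to\Delta^p$ by $c_t(m)=v_0+\rho(t)(m-v_0)$. Pullback along $c_t$ deforms $U\times_MY_p$ onto $U$. For $Y=Z$, this homotopy is a map of sheaves $\R\times(U\times_MZ_p)\to U\times_MZ_p$, which suffices because $\Pi$ preserves products. For $Y=I$, it is a continuous homotopy of the Banach manifold $U\times_MI_p$, which suffices because $\Pi$ of a manifold is its singular complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z\to Y$ be either $D$ or $\ev$, and let $\Phi$ be its fibre over $x\in M$. Both maps are \'etale, so $\Phi$ is constant. Both are the identity on $M$, so $S_xY\simeq\Phi\times^h_ZM$. The fibre of the projection $S_xY\to\Phi$ over any point is therefore a source fibre of $Z$. Apply Lemma \ref{lem:fibre} over each component of $\Phi$, and use Lemma \ref{lem:contract} for $Z$. This gives
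\begin{equation}\label{eq:fibre}
\Pi(S_xY)\simeq\Pi\Phi\simeq\Phi\st0.
\end{equation}

For $Y=I$, the left side is contractible by Lemma \ref{lem:contract}. Thus $Z\st0\to I\st0$ is a weak equivalence. Since $D$ is \'etale, it is a weak equivalence on every stalk. This proves (1). For $Y=X$, equation \eqref{eq:fibre} and Proposition \ref{pro:ev} give (2).

The stalks of $X$ have no homotopy above degree $n$. Hence $\tau_nI\st V\to X\st V$ is a weak equivalence exactly when all homotopy fibres of $I\st V\to X\st V$ are $n$-connected. By (2), these fibres are the spaces $\|S_xX\|$. This proves (3).
\end{proof}

\subsection{Morita equivalence of two $n$-groups}

To return from stacks to manifolds we use the following proposition. Statements of this kind are known (compare \cite{Pridham}). We give a proof that covers Banach manifolds and base points.

\begin{pro}\label{pro:span}
Every morphism of stacks $\eta:X\to Y$ between Lie $n$-groupoids is represented by a generalized morphism $X\leftarrow X'\to Y$. If $\eta$ is an equivalence, this can be chosen to be a Morita equivalence. If $X$ and $Y$ are finite-dimensional, $X'$ can be chosen finite-dimensional. A pointed morphism between Lie $n$-groups is represented by a span of Lie $n$-groups.
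\end{pro}
\begin{proof}
Represent $\eta$ by a map from $X$ to a fibrant replacement $\hat Y$ of $Y$, and put $W=X\times_{\hat Y}\hat Y^{\Delta[1]}\times_{\hat Y}Y$. Then $X\leftarrow W\to Y$ represents $\eta$, and its left leg is a stalkwise trivial fibration. We may replace $W$ by $\cosk_{n+1}W$.

We construct a semi-simplicial manifold $R$ with a map $R\to W$ by induction. Let $B_k$ be the target of the $k$-th matching map of $R\to X$. Let $R_k$ be the disjoint union of the members of an open cover of $B_k$ on which lifts to $W_k$ exist. In finite dimensions, take the cover countable. For $k>n+1$ the lift exists globally, and we take $R_k=B_k$.

For a simplicial set $K$, let $QK$ be obtained by forgetting the degeneracies of $K$ and adding new ones freely. The counit $QK\to K$ is a weak equivalence; let $CK$ be its mapping cylinder. The functors $Q$ and $C$ preserve colimits and inclusions. Let $X'_p$ be the sheaf of triples $(\xi,u,h)$, where
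\begin{itemize}
\item $\xi:\Delta[p]\to X$ is a simplex,
\item $u:\Delta[p]\to R$ is a semi-simplicial lift of $\xi$,
\item $h:C\Delta[p]\to Y$ extends the map $Q\Delta[p]\to W\to Y$ defined by $u$.
\end{itemize}

The $p$-th matching map of $X'\to X$ is a composite of two maps. One accounts for extending $u$ from $\partial\Delta[p]$ to $\Delta[p]$, and is a finite composite of pullbacks of the covers $R_k\to B_k$, $k\leq n+1$. The other accounts for extending $h$ along the weak equivalence $Q\Delta[p]\cup C\partial\Delta[p]\subset C\Delta[p]$, and is a surjective submersion by Lemma \ref{lem:anodyne}. Hence $X'\to X$ is a hypercover, and $X'$ is finite-dimensional if $X$ and $Y$ are.

The maps $\xi$ and $h$ assemble to a span $X\leftarrow CX'\to Y$. Its restriction to $QX'$ factors through $W$. As $QX'\to CX'\leftarrow X'$ are weak equivalences, its restriction to $X'$ represents $\eta$.

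In the pointed case, the fibre of $W\st0\to X\st0$ over the vertex is a contractible Kan complex with a base point. Choose any $u:\Delta[0]\to R$. The resulting map from $Q\Delta[0]$ to this fibre extends to $C\Delta[0]$, with the cone point sent to the base point. Composing with $W\to Y$ gives a vertex of $X'$ for which the span represents $\eta$ as a pointed morphism. Keep only the simplices of $X'$ with all vertices equal to this one. They still form a hypercover of $X$, since their matching maps in positive degrees are pullbacks of the old ones.

Next replace $X'$ by $\tau_nX'=X\times_{\cosk_{n-1}X}\cosk_{n-1}X'$. This is a Lie $n$-groupoid and a hypercover of $X$, and the map to $Y$ factors through it. Finally, if $\eta$ is an equivalence, both $X'\leftarrow X'\times_YY^{\Delta[1]}\to Y$ are hypercovers, by the factorization lemma of \cite{RZ}.
\end{proof}

Let $\frkh$ be a Lie $n$-algebra with $n\geq2$, and let $G$ be the 1-connected Lie group of $H_0(\frkh)$. Henriques constructs an exact sequence of sheaves
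\begin{equation}\label{eq:periods}
\pi_{n+1}(G)\xrightarrow{\ \partial\ }H_{n-1}(\frkh)\longrightarrow\pi_n(\sint\frkh),
\end{equation}
whose first term is constant. He proves that $\tau_n(\int\frkh)$ is a Lie $n$-group exactly when the image of $\partial$ is discrete \cite[Thms.~6.4 and 7.5]{Hen}.

\begin{thm}\label{thm:group}
Let $X$ be a finite-dimensional Lie $n$-group and $\frkh=\Lie(X)$. Then $\tau_n(\int\frkh)$ is a Banach Lie $n$-group. It is Morita equivalent to $X$ if and only if $\|X\|$ is $(n+1)$-connected.
\end{thm}
\begin{proof}
For $n=1$, the truncation is the nerve of the 1-connected group of $\frkh$. Let $n\geq2$. As $X$ is an $n$-group, $\pi_n(X)$ is the subsheaf of $X_n$ of simplices with trivial boundary. So $\Psi$ and \eqref{eq:periods} give a homomorphism $H_{n-1}(\frkh)\to\pi_n(X)$ which is smooth as a map to $X_n$. Its kernel is a closed subgroup containing the image of $\partial$.

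Suppose that this kernel is not discrete. Then it contains a line $\ell:\R\to H_{n-1}(\frkh)$. The germ of $\ell$ defines a class in $\pi_n(I\st\R)$ which vanishes both in $\pi_n(I\st0)$ and in $\pi_n(X\st\R)$. For any pointed stack $Y$, the map $Y\st\R\to Y\st0$ has a section, so its kernel on $\pi_n$ is $\pi_n$ of its homotopy fibre. The \'etale morphism $\Psi$ is therefore bijective on these kernels, and the class of $\ell$ is zero. By \eqref{eq:periods} the germ of $\ell$ is constant, a contradiction. This proves the first assertion.

By Lemma \ref{lem:fibre}, the source fibre of $X$ has realization $\Omega\|X\|$. If $\|X\|$ is $(n+1)$-connected, Theorem \ref{thm:main}(3) and Proposition \ref{pro:span} give the Morita equivalence.

Conversely, the fibre $\Phi$ of $I\to\tau_nI$ is an $n$-connected stack. The right adjoint of $\Pi$ preserves $n$-truncated objects, so $\Pi\Phi$ is $n$-connected. By Lemmas \ref{lem:fibre} and \ref{lem:contract}, $\Pi I$ is contractible and $\Omega\Pi(\tau_nI)\simeq\Pi\Phi$. Hence $\Pi(\tau_nI)$ is $(n+1)$-connected, and any Morita equivalence identifies it with $\|X\|$.
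\end{proof}

\section{Application to the Integration of Morphisms}

A morphism $f$ of Lie $n$-algebroids induces a simplicial map $\int f$. Over a point, $f$ is an arbitrary $L_\infty$-morphism. Theorem \ref{thm:main} transfers $\int f$ to finite-dimensional integrations.

\begin{cor}\label{cor:lie2}
Let $X$ and $Y$ be finite-dimensional Lie $n$-groupoids, and suppose that the source fibres of $X$ are $n$-connected. For every morphism $f:\Lie(X)\to\Lie(Y)$ there is a morphism of stacks $\eta:X\to Y$, unique up to homotopy, such that
\[
\eta\circ\Psi_X\simeq\Psi_Y\circ\sint f.
\]
It is represented by a generalized morphism $X\leftarrow X'\to Y$ with $X'$ finite-dimensional. If $X$ and $Y$ are Lie $n$-groups, then $\eta$ is pointed and $X'$ can be taken to be a Lie $n$-group. If $f$ is the derivative of a simplicial map $X\to Y$, then $\eta$ is homotopic to that map.
\end{cor}
\begin{proof}
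The stack $Y$ is $n$-truncated, so morphisms $\int\Lie(X)\to Y$ factor uniquely through $\tau_n(\int\Lie(X))\simeq X$. The span comes from Proposition \ref{pro:span}. The last assertion follows from uniqueness and the naturality of $\Psi$.
\end{proof}

\begin{rmk}
The corresponding corollary in \cite{SZ} concerns two crossed modules of 1-connected groups, and its span is infinite-dimensional. Here $Y$ is subject to no connectivity condition. In view of \cite{Nuiten} and the announcement in \cite{RW}, we claim no priority for the principle that connectivity allows morphisms to be integrated. What Corollary \ref{cor:lie2} adds is that, over any base, the integration is computed by $\int f$.
\end{rmk}

We finish with three examples.

\vspace{3mm}
\noindent$\bullet$ {\bf Strict Lie $n$-groups}\vspace{2mm}

Let $\mathcal H$ be a finite-dimensional simplicial Lie group whose Moore complex is trivial in degrees $\geq n$. Its classifying space $\overline W\mathcal H$ is a Lie $n$-group. The Lie $n$-algebra of $\overline W\mathcal H$ is the differential graded Lie algebra $\frkh$ of normalized chains of the simplicial Lie algebra of $\mathcal H$ \cite{Jurco,Rogers}.

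\begin{pro}
Suppose that every $\mathcal H_k$ is 1-connected. Then $\tau_n(\int\frkh)$ is Morita equivalent to $\overline W\mathcal H$ if and only if $n\leq2$ or the Levi factor of $H_0(\frkh)$ is a (possibly empty) sum of copies of $\mathfrak{sl}_2(\R)$.
\end{pro}
\begin{proof}
Let $\mathsf B_k\subset\mathsf Z_k\subset\mathsf N_k$ be the boundaries, cycles and chains of the Moore complex of $\mathcal H$. As a manifold, $\mathsf N_k$ is a factor of $\mathcal H_k$, so it is 1-connected. A normal analytic subgroup of a 1-connected Lie group is closed and 1-connected, and this applies to $\mathsf B_k\subset\mathsf N_k$. Since $\pi_2(\mathsf B_{k-1})=0$, the kernel $\mathsf Z_k$ of $\mathsf N_k\to\mathsf B_{k-1}$ is 1-connected as well.

Thus the homotopy sheaf $\pi_{k+1}(\overline W\mathcal H)=\mathsf Z_k/\mathsf B_k$ is the 1-connected Lie group with Lie algebra $H_k(\frkh)$. Call it $G$ for $k=0$. For $k>0$ it is abelian, hence a vector group. The Eilenberg--Mac Lane stacks of a vector group are simplicial vector spaces, so they have contractible realization. Lemma \ref{lem:fibre}, applied to the Postnikov tower, gives $\|\overline W\mathcal H\|\simeq BG$.

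By Theorem \ref{thm:group}, the Morita equivalence exists exactly when $G$ is $n$-connected. Now $G$ is homotopy equivalent to a 1-connected compact group. So it is 2-connected, and it is 3-connected only if that compact group is trivial, in which case $G$ is contractible. This happens exactly when every simple summand of the Levi factor is $\mathfrak{sl}_2(\R)$.
\end{proof}

For $n=2$, $\mathcal H$ is the nerve of a crossed module of 1-connected groups, and we recover the main theorem of \cite{SZ}.

\vspace{3mm}
\noindent$\bullet$ {\bf Non-integrable Lie $n$-algebras}\vspace{2mm}

Henriques' discreteness condition decides whether his particular integration truncates to a Lie $n$-group. Under that condition, \cite{RW} provides a finite-dimensional model of the truncation. Theorem \ref{thm:group} shows that the condition is necessary for every construction: if the image of $\partial$ in \eqref{eq:periods} is not discrete, then $\frkh$ is not the Lie $n$-algebra of any finite-dimensional Lie $n$-group. This applies to the Lie 2-algebra of \cite[Ex.~7.10]{Hen}.

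\vspace{3mm}
\noindent$\bullet$ {\bf Volume forms on spheres}\vspace{2mm}

The hypothesis of Corollary \ref{cor:lie2} is sharp for every $n$. Let $X=ES^n$, whose source fibres $S^n$ are $(n-1)$-connected. Let $Y$ be the simplicial vector space $K(\R,n)$. Then $\Lie(Y)=\R[n]$, and $\Psi_Y$ is an equivalence by Theorem \ref{thm:main}(2). A volume form is a morphism $f:T[1]S^n\to\R[n]$. By \eqref{eq:pi}, $\int f$ sends the generator of $\pi_n(S^n)$ to the volume, which is nonzero. The stack $X$ is a point, so $\Psi_Y\circ\int f$ does not factor through it.

\end{document}
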